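# A short proof of the Burns–Guillemin formulas for Kähler quotients by a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns and Guillemin computed the Kähler potential and the Ricci potential of a Kähler quotient by a torus. They deduced the equation satisfied by the quotients of a Kähler–Einstein manifold. We derive these formulas from one identity of one-forms, checked on a vertical and a horizontal vector, and one Gram determinant. The Kähler–Einstein equation is obtained without Kähler potentials, covariant derivatives or implicit differentiation. The action need not extend to the complexified torus.

## 1. The theorem

Let $(M,\omega,J)$ be a connected Kähler manifold of complex dimension $n+m$, with metric $g=\omega(\cdot,J\cdot)$. Put $d^cu=-\frac12\,du\circ J$, so that $dd^c=i\partial\bar\partial$. In holomorphic coordinates $\zeta$, write $\omega=i\sum g_{a\bar b}\,d\zeta_a\wedge d\bar\zeta_b$. The *Ricci potential* in these coordinates is $-\log\det(g_{a\bar b})$, and its $dd^c$ is the Ricci form $\mathrm{Ric}$.

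Let $T=(\mathbb R/2\pi\mathbb Z)^n$ act by holomorphic isometries, with generators $X_j$ and an invariant moment map $\Phi=(\phi_1,\dots,\phi_n)$:
$$X_j\lrcorner\,\omega=-d\phi_j .$$
The vector fields $Z_j=-\frac12(JX_j+iX_j)$ are holomorphic and commute. Their divergences are defined by $L_{Z_j}\omega^{n+m}=(\operatorname{div}Z_j)\,\omega^{n+m}$.

**The quotient.** Suppose $T$ acts freely on a nonempty level set $N=\Phi^{-1}(\lambda)$. Let $\iota:N\to M$ be the inclusion and $p:N\to M_\lambda=N/T$ the projection. Since $\operatorname{grad}\phi_j=-JX_j$, there are orthogonal splittings
$$TM|_N=TN\oplus\operatorname{span}(JX_j),\qquad TN=H\oplus\operatorname{span}(X_j),\qquad JH=H. \tag{1}$$
The usual Kähler structure on $M_\lambda$ is the one for which $p_*:H\to TM_\lambda$ is a complex-linear isometry. Its Kähler form satisfies $p^*\omega_\lambda=\iota^*\omega$, and its Ricci form is denoted $\mathrm{Ric}_\lambda$.

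Define connection forms $\theta_j$ on $N$ and curvature forms $\mu_j$ on $M_\lambda$ by
$$\theta_j|_H=0,\qquad \theta_j(X_k)=\delta_{jk},\qquad p^*\mu_j=-d\theta_j .$$
The *effective potential* $V$ is the function on $M_\lambda$ giving the volume of the fibres of $p$.

A function $u$ on an open subset of $M$ is *invariant* if $X_ju=0$ for all $j$. Its restriction to $N$ then descends locally to a function $[u]$ on $M_\lambda$. If the domain of $u$ is $T$-invariant, no localization is needed.

**Charts.** An *adapted chart* is a system of holomorphic coordinates $(z,w)\in D\times U$ in which $Z_j=z_j\,\partial/\partial z_j$. Here $U\subset\mathbb C^m$ is open and convex, and $D$ is either $(\mathbb C^*)^n$ or a small box $\{|\log|z_j||<\varepsilon,\ |\arg z_j|<\varepsilon\}$.

Burns and Guillemin use charts of the first kind. By the holomorphic flow-box theorem for commuting fields, charts of the second kind exist wherever $Z_1\wedge\dots\wedge Z_n\neq0$. By (1), this includes every point of $N$.

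Put $s_j=\log|z_j|^2$. The invariant functions on a chart are the functions of $(s,w)$, and $Z_j$ acts on them as $\partial/\partial s_j$. The $w_\alpha$ descend to local holomorphic coordinates on $M_\lambda$, because $dw:H\to\mathbb C^m$ is a complex-linear isomorphism. Let $h$ and $h_\lambda$ be the Ricci potentials of $\omega$ and $\omega_\lambda$ in the coordinates $(z,w)$ and $w$.

**Theorem** (Burns–Guillemin [BG]).

**(A) Invariant potentials.** *On every adapted chart there is a real invariant function $\rho$ with $dd^c\rho=\omega$ and $Z_j\rho=\phi_j$. Every invariant potential of $\omega$ on the chart has the form $\rho+\sum a_js_j+\operatorname{Re}f(w)$, with $a\in\mathbb R^n$ and $f$ holomorphic. It gives the same moment map exactly when $a=0$.*

**(B) The reduced potential.** *For any $\rho$ as in (A),*
$$\omega_\lambda=dd^c\Big[\rho-\sum_j\lambda_js_j\Big].$$
*Moreover, $\mu_j=dd^c[s_j]$.*

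**(C) The reduced Ricci potential.**
$$h_\lambda=\big[h+\log\det(g_{z_j\bar z_k})\big]=\Big[h-\sum_js_j\Big]+2\log V-n\log(8\pi^2).$$

**(D) Quotients of Kähler–Einstein manifolds.** *If $\mathrm{Ric}=\kappa\omega$ with $\kappa\in\mathbb R$, then the functions $c_j=\kappa\phi_j+\operatorname{div}Z_j$ are constant on $M$, and*
$$\mathrm{Ric}_\lambda-2\,dd^c\log V+\sum_jc_j\mu_j=\kappa\Big(\omega_\lambda+\sum_j\lambda_j\mu_j\Big). \tag{2}$$
*If $M$ is compact and $\int_M\phi_j\,\omega^{n+m}=0$, then $c_j=0$.*

No single statement in [BG] is labelled as the main theorem, so we prove this whole chain. Part (A) is their §2 and Theorem 3.1, and (B) is their (4.5)–(4.6). Part (C) is their Theorem 6.1 and (6.12), and (D) is their (1.1), (1.2) and (11.6). Their remaining applications are proved in §4.

*Signs.* By (B), our $\mu_j$ is the form defined in [BG, (8.11)]. We have corrected three signs in the arXiv text: those of $\operatorname{div}Z_i$ in (1.2), of $\sum\log|z_i|^2$ in (6.12), and of $\sum\lambda_i\mu_i$ in (8.13). For example, on $\mathbb{CP}^1$ with $\rho=\log(1+|z|^2)$ one has $\kappa=2$ and $\operatorname{div}Z=1-2\phi$. So it is $\kappa\phi+\operatorname{div}Z$ that is constant.

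## 2. Earlier proofs, and what is new

Formulas of type (B) go back to Hitchin–Karlhede–Lindström–Roček [HKLR] and Biquard–Gauduchon [BiGa]. That an invariant potential descends from its zero level to a potential of the quotient is in Heinzner–Huckleberry–Loose [HHL]. Part (A) is proved in [BG] by solving $\bar\partial$ on $(\mathbb C^*)^n\times U$, averaging, and an induction on $n$. Arezzo, Della Vedova and La Nave [ADL, Lemma 2.1] instead integrate the moment map, for circle actions. See Heinzner–Stratmann [HS] for general groups.

Most of the work lies in (C) and (D). I know of four earlier routes to these statements or their close variants.

1. **Futaki [Fu]**, extended by **Kajigaya [Ka, Propositions 2.3 and 2.7]**, treats all compact connected groups. The proof computes the connection forms that the Levi-Civita connection induces on determinant bundles. It then needs a lemma comparing Lie and covariant derivatives, and a Bochner-type identity for $X\lrcorner\,\mathrm{Ric}$.

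2. **Burns–Guillemin [BG]** first prove (A) and (B). They find the Hessian of the reduced potential by implicit differentiation of the level-set equations, and use the result to column-reduce the Hessian of $\rho$. For (D) they also use their classification of invariant pluriharmonic functions.

3. **La Nave–Tian [LT, §3.1]** treat a soliton variant. They write the metric in moment map coordinates, solve an overdetermined system to obtain a holomorphic coframe, and compute the full complex Hessian of an invariant function.

4. **Arezzo–Della Vedova–La Nave [ADL, Proposition 2.8]** treat circle actions. They pass through invariant potentials, the reduced potential, and a reduction formula for the Monge–Ampère operator.

What is new here is the short route to (C) and (D), for a torus of any rank at any free level. It uses none of the intermediate results just listed. In particular, it does not use (A) or (B). The reduced potential formula and the Kähler–Einstein equation become the same lemma applied to two different functions.

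For a circle, identity (4) below is [ADL, Lemma 2.4]. There it is obtained by implicit differentiation, and it too is applied to a logarithmic volume ratio. We observe that it follows directly from $JH=H$, and that a Gram determinant replaces the rest of their argument. For (A) and (B) taken alone, I claim only a compact form of the known ideas credited above.

Beyond the setting of §1, the proofs of (B)–(D) use only linear algebra and the calculus of differential forms. Part (A) also uses its own case $n=0$, which is classical. On a convex open subset of $\mathbb C^m$, a closed real $(1,1)$-form is $dd^c$ of a real function, and a real pluriharmonic function is the real part of a holomorphic one.

## 3. The proof

**Lemma.** *Let $u$ be a smooth real invariant function. Then*
$$X_j\lrcorner\,dd^cu=-d(Z_ju), \tag{3}$$
$$\iota^*d^cu=p^*d^c[u]+\sum_j(Z_ju)\,\theta_j. \tag{4}$$
*In particular, if each $Z_ju$ equals a constant $a_j$ on $N$, then*
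$$\iota^*dd^cu=p^*\Big(dd^c[u]-\sum_ja_j\mu_j\Big). \tag{5}$$

*Proof.* Since $X_ju=0$, we have $d^cu(X_j)=Z_ju$. The flow of $X_j$ preserves $u$ and $J$, hence $d^cu$. So (3) is Cartan's formula.

On $X_k$, both sides of (4) equal $Z_ku$. For $v\in H$, the vector $Jv$ also lies in $H\subset TN$, so
$$du(Jv)=d[u](p_*Jv)=d[u](Jp_*v).$$
This is (4) on $v$. Applying $d$ to (4) gives (5). ∎

**Proof of (B).** Take $u=s_j$ in (5). Since $dd^cs_j=0$ and $Z_ks_j=\delta_{jk}$, we get $\mu_j=dd^c[s_j]$. Now take $u=\rho$. Since $Z_j\rho=\lambda_j$ on $N$, we get
$$\omega_\lambda=dd^c[\rho]-\sum_j\lambda_j\mu_j=dd^c\Big[\rho-\sum_j\lambda_js_j\Big].\qquad∎$$

**Proof of (C).** Give $T^{1,0}M$ the Hermitian product $\langle A,B\rangle=g(A,\bar B)$, and put
$$r=h-\sum_js_j,\qquad G=\det\langle Z_j,Z_k\rangle=e^{\sum s_j}\det(g_{z_j\bar z_k}).$$
Then $e^{-r}$ is the Gram determinant of the invariant frame $(Z_j,\partial/\partial w_\alpha)$. In particular, $r$ is invariant.

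At a point of $N$, replace each $\partial/\partial w_\alpha$ by its orthogonal projection $E_\alpha$ to $H^{1,0}$. By (1), this subtracts a combination of the $Z_j$. So the Gram determinant is unchanged, and the Gram matrix becomes block diagonal.

Since $dw_\beta(E_\alpha)=\delta_{\alpha\beta}$, the $E_\alpha$ are the horizontal lifts of the coordinate vectors of $M_\lambda$. Their block therefore has determinant $e^{-h_\lambda}$. Thus $[e^{-r}]=[G]\,e^{-h_\lambda}$, that is,
$$h_\lambda=[r+\log G].$$
This is the first equality in (C).

By (1), $\langle Z_j,Z_k\rangle=\frac12g(X_j,X_k)$ on $N$, and these functions are constant on orbits. Hence
$$V^2=(2\pi)^{2n}\big[\det g(X_j,X_k)\big]=(8\pi^2)^n[G],$$
which gives the second equality. ∎

**Proof of (D).** In the local coordinates $(\log z,w)$, the $Z_j$ are coordinate fields, $r$ is the Ricci potential, and the volume density is a constant times $e^{-r}$. Therefore
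$$dd^cr=\mathrm{Ric}=\kappa\omega,\qquad Z_jr=-\operatorname{div}Z_j .$$
Now (3) with $u=r$ reads $-\kappa\,d\phi_j=d(\operatorname{div}Z_j)$. So $dc_j=0$ on every adapted chart. These charts cover a dense subset of $M$, since $Z_1\wedge\dots\wedge Z_n$ is holomorphic and not identically zero. Hence $c_j$ is constant on $M$.

It follows that $Z_jr=\kappa\lambda_j-c_j$ on $N$. So (5) with $u=r$ gives
$$\kappa\omega_\lambda=dd^c[r]-\sum_j(\kappa\lambda_j-c_j)\,\mu_j .$$
By (C), $dd^c[r]=\mathrm{Ric}_\lambda-2\,dd^c\log V$. This proves (2).

If $M$ is compact, a divergence integrates to zero. Then $c_j\int\omega^{n+m}=\kappa\int\phi_j\,\omega^{n+m}$, which gives the last assertion. ∎

**Proof of (A).** At every point of $M$,
$$Z_k\phi_j=-\tfrac12\,d\phi_j(JX_k)=\tfrac12\,g(X_j,X_k). \tag{6}$$
So $\partial\phi_j/\partial s_k$ is symmetric in $j,k$, and
$$F(s,w)=\int_0^1\sum_js_j\,\phi_j(ts,w)\,dt$$
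satisfies $Z_jF=\phi_j$.

By (3), the closed form $\beta=\omega-dd^cF$ has $X_j\lrcorner\,\beta=0$. Being of type $(1,1)$, it also has $JX_j\lrcorner\,\beta=0$. These vectors span the tangent spaces of the connected fibres of $D\times U\to U$. Hence $\beta$ is the pull-back of a closed real $(1,1)$-form on $U$. Write that form as $dd^c\psi$, and take $\rho=F+\psi(w)$.

If $u$ is the difference of two invariant potentials, then $dd^cu=0$. By (3), each $Z_ju$ is a constant $a_j$, and $a$ is the difference of the two moment maps. Then $u-\sum a_js_j$ is a pluriharmonic function of $w$ alone, so it equals $\operatorname{Re}f(w)$. ∎

This completes the proof of the theorem.

*Remark.* Without the Einstein hypothesis, applying $d$ to (4) with $u=r$ gives
$$\iota^*\mathrm{Ric}=p^*\big(\mathrm{Ric}_\lambda-2\,dd^c\log V\big)-d\sum_j(\operatorname{div}Z_j)\,\theta_j .$$
This is the torus case of the general formula [Ka, (2.7)].

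## 4. The other applications in [BG]

These results are known and are not used above. We include proofs so that all five applications listed in [BG] are covered.

For the first two, we use the setting of [BG, §7]. Put $T_{\mathbb C}=(\mathbb C^*)^n$. Assume that the action comes from a holomorphic principal $T_{\mathbb C}$-bundle $\pi:M\to B$, and consider levels $N$ that meet every fibre. By (6), $\rho$ is strictly convex in $s$, so $N$ meets each fibre in exactly one $T$-orbit. Thus $M_\lambda=B$. We write $[u]_\lambda$ and $\mu_{j,\lambda}$ to record the level.

Under a change of trivialization or of the choice of $\rho$, the functions $s_j$ and $\rho$ change only by functions on $B$. This is because their derivatives along the $Z_k$ are prescribed.

**The Duistermaat–Heckman theorem [DH] at the level of forms.** By (B),
$$\omega_\lambda=\sigma_\lambda-\sum_j\lambda_j\mu_{j,\lambda},\qquad\text{where locally}\quad\sigma_\lambda=dd^c[\rho]_\lambda,\quad\mu_{j,\lambda}=dd^c[s_j]_\lambda .$$
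The differences $[\rho]_\lambda-[\rho]_{\lambda'}$ and $[s_j]_\lambda-[s_j]_{\lambda'}$ do not depend on any choices. So, as $\lambda$ varies, $\sigma_\lambda$ and $\mu_{j,\lambda}$ change by $dd^c$ of canonical global functions. In particular, the cohomology class of $\omega_\lambda$ is affine in $\lambda$.

**The Biquard–Gauduchon formula [BiGa].** Suppose $\rho$ is defined on all of $M$. Then
$$\widehat K=\pi^*[\rho]_\lambda+\sum_j\lambda_j\big(s_j-\pi^*[s_j]_\lambda\big)$$
does not depend on the trivialization. By (B), $dd^c\widehat K=\pi^*\omega_\lambda$.

**Guillemin's formula for toric metrics [Gu, CDG].** Let $T\subset(S^1)^k$ act on $(\mathbb C^k,dd^c|x|^2)$ with weights $\alpha_\nu$, so that $\Phi=\sum|x_\nu|^2\alpha_\nu$. Write the free level as $\lambda=\sum b_\nu\alpha_\nu$. As in [BG], consider
$$u=\sum_\nu\big(|x_\nu|^2-b_\nu\log|x_\nu|^2\big)\quad\text{on }(\mathbb C^*)^k.$$
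It satisfies $dd^cu=\omega$ and $Z_ju=\phi_j-\lambda_j$. Put $\ell_\nu=[\,|x_\nu|^2\,]$. Where all $\ell_\nu>0$, identity (5) with $a=0$ gives
$$\omega_\lambda=dd^c\sum_\nu(\ell_\nu-b_\nu\log\ell_\nu).$$

**Atiyah's convexity theorem for orbits [At].** Burns and Guillemin assume that the class of $\omega$ is integral and use Kodaira's embedding theorem. The standard method of Kempf–Ness functions, for which see [BiGh], needs neither. No freeness is assumed here.

*Let $M$ be compact, let $Y=T_{\mathbb C}\cdot q$ be an orbit, and let $P$ be the convex hull of $\Phi(\overline Y\cap M^T)$. Then $P$ is a polytope and $\Phi(Y)$ is its relative interior.*

*Proof.* The map $\Phi$ is locally constant on the compact fixed submanifold $M^T$, so it takes finitely many values there.

For $\xi\in\mathbb R^n$, put $X_\xi=\sum\xi_jX_j$. The gradient of $\xi\cdot\Phi$ is $-JX_\xi$, whose flow preserves $\overline Y$. So $X_\xi$ vanishes wherever $\xi\cdot\Phi|_{\overline Y}$ is maximal. For a dense set of $\xi$, every zero of $X_\xi$ lies in $M^T$. Hence $\max_{\overline Y}\xi\cdot\Phi=\max_{\eta\in P}\xi\cdot\eta$ for these $\xi$, and by continuity for all $\xi$. Thus $\Phi(\overline Y)\subset P$.

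If the maximum is attained at a point of $Y$, then $X_\xi$ vanishes there, and so on all of $Y$ by commutativity. Then $\xi\cdot\Phi$ is constant on $\overline Y$, and $\xi$ is constant on $P$. Therefore $\Phi(Y)$ meets no proper face of $P$.

Conversely, take a point in the relative interior of $P$, and translate $\Phi$ so that this point is $0$. Let $E$ be the linear span of $P$. By (6), the map $s\mapsto\Phi(e^{s/2}\cdot q)\in E$ has symmetric positive semidefinite Jacobian. It is therefore the gradient of a convex function $F$ on $\mathbb R^n$.

Choose finitely many points $s^{(\nu)}$ whose gradients are so close to the vertices of $P$ that $0$ is interior, in $E$, to the convex hull of these gradients. By convexity, there are constants $\varepsilon>0$ and $C$ with
$$F(s)\ \ge\ \max_\nu\nabla F(s^{(\nu)})\cdot s-C\ \ge\ \varepsilon|s|-C\qquad(s\in E).$$
So $F|_E$ has a minimum, and there $\nabla F\in E\cap E^\perp=\{0\}$. Hence $0\in\Phi(Y)$. ∎

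Replacing $\omega$ by a Kähler form $\omega+dd^cu$, with $u$ invariant, replaces $\phi_j$ by $\phi_j+Z_ju$. This does not change $\Phi$ on $M^T$, so it does not change $\Phi(Y)$. This gives the comparison of moment images in [BG, Theorem 10.2].
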